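\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\f{{\bf f}}
\def\g{{\bf g}}

\title{A short proof of the overcrowding estimates\\ for zeroes of Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krishnapur proved that the planar Gaussian analytic function has at least $m$ zeroes in a fixed disk with probability $e^{-\frac12m^2\log m\,(1+o(1))}$. We give a short, self-contained proof. Having $m$ zeroes forces one linear inequality among the squared moduli of the coefficients, and Markov's inequality bounds its probability. The error in the exponent improves to $O(m^2)$, and the estimate is uniform in the radius.

The same two lemmas give Krishnapur's estimates for the hyperbolic functions and for growing disks. With one further step we obtain the sharp hyperbolic rate that he predicted.
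\end{abstract}

\section{Introduction}
Let $a_0,a_1,\ldots$ be independent standard complex Gaussians, so that the $|a_n|^2$ are exponential with mean $1$. We study two kinds of Gaussian analytic function (GAF) of the form $\sum_{n\ge0}a_nc_nz^n$ with $c_n>0$.
\begin{itemize}
\item {\bf Planar GAF:} the entire function $\g$, for which $c_n^2=1/n!$.
\item {\bf Hyperbolic GAFs:} the functions $\f_\rho$, $\rho>0$, on the unit disk, for which $c_n^2=\rho(\rho+1)\cdots(\rho+n-1)/n!$.
\end{itemize}
Write $n(r)$ for the number of zeroes in the disk $D(0,r)$, counted with multiplicity. Krishnapur~\cite{K} treated two problems about $n(r)$. Theorems~\ref{thm:planar}--\ref{thm:moderate} below correspond to his four theorems.

\begin{enumerate}
\item {\bf Overcrowding:} How small is $\P[n(r)\ge m]$ when $r$ is fixed and $m$ is large? The question is due to Peres. Our main purpose is a simple proof of the answer for $\g$, in the following stronger form.

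\begin{theorem}\label{thm:planar}
For the planar GAF, every $r>0$ and every integer $m\ge4r^2$,
\begin{equation}\label{eq:main}
e^{-19m^2}\Big(\frac{r^2}{m}\Big)^{m(m+1)/2}\le\P[n(r)\ge m]\le e^{4m^2}\Big(\frac{r^2}{m}\Big)^{m(m+1)/2}.
\end{equation}
Consequently, for fixed $r$ and all $m\ge1$,
\[
\P[n(r)\ge m]=e^{-\frac12m^2\log m+O(m^2)}.
\]
\end{theorem}

Theorem 1 of \cite{K} consists of this last lower bound and the upper bound $C_{\epsilon,r}\,e^{-(\frac12-\epsilon)m^2\log m}$ for each $\epsilon>0$. That upper bound follows from ours, since $Cm^2-\epsilon m^2\log m$ is bounded above.

\begin{theorem}\label{thm:hyperbolic}
Consider $\f_\rho$ and fix $0<r<1$. There are $\beta,C>0$, depending on $\rho$ and $r$, such that for all $m\ge1$,
\begin{enumerate}
\item[(i)] $r^{m^2}e^{-Cm\log(m+1)}\le\P[n(r)\ge m]\le Ce^{-\beta m^2}$;
\item[(ii)] $\P[n(r)\ge m]\le r^{m^2}e^{Cm\log(m+1)}$.
\end{enumerate}
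\end{theorem}

Part (i) is Theorem 2 of \cite{K}, with a misprint corrected (see the remark in Section~\ref{sec:hyp}). The rate $r^{m^2(1+o(1))}$ was proved there for $\rho=1$ and predicted for all $\rho$. Waknin~\cite{W} later found the exponent up to constant factors, uniformly as $r\uparrow1$. We have not seen (ii) in the literature.

\item {\bf Very large and moderate deviations:} Here the function is $\g$, the number $\gamma>0$ is fixed, and $r\to\infty$.

\begin{theorem}\label{thm:verylarge}
If $\alpha>2$, then
\[
\P[n(r)\ge r^2+\gamma r^\alpha]=e^{-(\frac\alpha2-1)\gamma^2r^{2\alpha}\log r+O(r^{2\alpha})}.
\]
\end{theorem}

\begin{theorem}\label{thm:moderate}
If $1<\alpha<2$, then
\[
\P[n(r)\ge r^2+\gamma r^\alpha]\ge e^{-\frac23\gamma^3r^{3\alpha-2}(1+o(1))}.
\]
\end{theorem}

In \cite{K} the proof of the upper bound in Theorem~\ref{thm:verylarge} is omitted, and Theorem~\ref{thm:moderate} has $1$ in place of $\frac23$. The constant $\frac23$ appears in the work of Ghosh and Nishry~\cite[Theorem 5.2]{GN2}.
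\end{enumerate}

The difficult half of Theorem~\ref{thm:planar} is the upper bound. The proof in \cite{K}, modelled on Sodin and Tsirelson~\cite{ST}, starts from Jensen's formula and a tail bound for the maximum modulus. It then uses the Poisson kernel to pass from $\int\log|\g|$ to the maximum on a disk of radius $\epsilon$, proves a small ball estimate there, and lets $\epsilon\to0$. Ghosh and Nishry~\cite{GN1} obtain sharp constants when $m$ is proportional to $r^2$, through the joint density of the zeroes of Taylor polynomials and potential theory.

The argument closest to ours is that of Nazarov, Sodin and Volberg~\cite[Section 2]{NSV}. They bound the increment of the argument by the doubling exponent of the maximum modulus. They then estimate separately the probabilities that the outer maximum is large and that the inner one is small. This gives tails of the right order, with a non-sharp constant. Priya~\cite{P} uses a similar splitting for real Gaussian processes.

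We too start from the classical fact that many zeroes force fast growth, which is a form of the Schwarz lemma, and we borrow the outer radius $\sqrt m$ from \cite{K}. The simplification comes from measuring growth by $L^2$ means on circles. Parseval's identity then makes the growth condition \emph{linear} in the independent variables $|a_n|^2$, and one Laplace transform finishes the proof. No estimate of a maximum modulus or a logarithmic integral is needed, and there is no exceptional event or separate small ball lemma. For the lower bounds we keep the dominant-term method of \cite{ST,K}, shortened by applying Markov's inequality to the tail of the series.

Section~\ref{sec:planar} contains the whole proof of Theorem~\ref{thm:planar}. The remaining theorems are deduced in Sections~\ref{sec:hyp} and~\ref{sec:dev}.

\section{Overcrowding -- the planar GAF}\label{sec:planar}
The two lemmas of this section hold for any series $f(z)=\sum a_nc_nz^n$ with $c_n>0$. All radii are taken smaller than the radius of convergence of $\sum c_nz^n$, so that $f$ is almost surely analytic near the closed disks we use.

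\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Put $\sigma_n=c_nr^n$. Let $I$ be a set of $N\ge1$ indices, let $m\notin I$, and put $S=\sum_{n\notin I}\sigma_n/\sigma_m$. Then
\[
\P[n(r)=m]\ge\tfrac12e^{-4S^2}(2N^2)^{-N}\prod_{n\in I}\min\Big(1,\frac{\sigma_m^2}{\sigma_n^2}\Big).
\]
\end{lemma}

\begin{proof}
The following three events are independent.
\begin{enumerate}
\item $|a_m|\ge2S$. This has probability $e^{-4S^2}$.
\item $\sum_{n\notin I,\,n\ne m}|a_n|\sigma_n\le2(S-1)\sigma_m$. As $\E|a_n|\le1$, this has probability at least $\frac12$ by Markov's inequality.
\item $|a_n|\le\frac1N\min(1,\sigma_m/\sigma_n)$ for all $n\in I$. As $\P[|a_n|\le t]\ge t^2/2$ for $0\le t\le1$, this has probability at least $(2N^2)^{-N}\prod_{n\in I}\min(1,\sigma_m^2/\sigma_n^2)$.
\end{enumerate}
On their intersection $\sum_{n\ne m}|a_n|\sigma_n\le(2S-1)\sigma_m<|a_m|\sigma_m$, so $n(r)=m$ by Rouch\'e's theorem.
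\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:planar}]
Let $x=r/\sqrt m\le\frac12$ and $I=\{0,\ldots,m-1\}$. The ratio $\sigma_{n+1}/\sigma_n=r/\sqrt{n+1}$ is at least $x$ for $n<m$ and at most $\frac12$ for $n\ge m$. Thus $\sigma_m/\sigma_n\ge x^{m-n}$ on $I$, and $S\le2$. Since $\sum_{n<m}2(m-n)=m(m+1)$, the lemma gives
\[
\P[n(r)\ge m]\ge\tfrac12e^{-16}(2m^2)^{-m}x^{m(m+1)}\ge e^{-19m^2}x^{m(m+1)}.\qedhere
\]
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
For $0<r<R$ put
\[
x=\frac rR,\qquad q=\frac{2x}{1+x^2},\qquad K=\sum_{n\ge0}c_n^2R^{2n},\qquad p_n=\frac{c_n^2R^{2n}}{K}.
\]
Then for all integers $m,k\ge1$,
\[
\P[n(r)\ge m]\le2\prod_{n=0}^{k-1}\frac{2q^{2m}}{p_nx^{2n}}.
\]
\end{lemma}

\begin{proof}
Let $F(z)=f(Rz)/\sqrt K=\sum a_n\sqrt{p_n}\,z^n$. For an analytic function $h$, write $\|h\|_t^2$ for the mean of $|h|^2$ on the circle $|z|=t$. By Parseval's identity $\|h\|_t$ is nondecreasing in $t$, and $\|F\|_t^2=\sum p_nt^{2n}|a_n|^2$.

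If $n(r)\ge m$, then $F$ has zeroes $z_1,\ldots,z_m$ in $D(0,x)$. Put
\[
B(z)=\prod_{j=1}^m\frac{z-z_j}{1-\bar z_jz}.
\]
Then $F/B$ is analytic on the closed unit disk, and $|B|=1$ on $|z|=1$. On $|z|=x$ we have $|B|\le q^m$, because
\[
1-\Big|\frac{z-z_j}{1-\bar z_jz}\Big|^2=\frac{(1-|z|^2)(1-|z_j|^2)}{|1-\bar z_jz|^2}\ge\Big(\frac{1-x^2}{1+x^2}\Big)^2=1-q^2.
\]
Hence $\|F\|_x\le q^m\|F/B\|_x\le q^m\|F/B\|_1=q^m\|F\|_1$. After squaring, this says that
\[
\sum_{n\ge0}\lambda_n|a_n|^2\le0,\qquad\text{where }\lambda_n=\frac{p_n}2\Big(\frac{x^{2n}}{q^{2m}}-1\Big)\ge-\frac{p_n}2 .
\]
The $\lambda_n$ are deterministic, and $\E e^{-\lambda|a_n|^2}=1/(1+\lambda)$ for $\lambda>-1$. So Markov's inequality and independence (with Fatou's lemma for the infinite sum) give
\[
\P[n(r)\ge m]\le\E\,e^{-\sum\lambda_n|a_n|^2}\le\prod_{n\ge0}\frac1{1+\lambda_n}.
\]
For $n<k$ use $1+\lambda_n\ge p_nx^{2n}/(2q^{2m})$. For the other factors use
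\[
\prod_{n\ge k}(1+\lambda_n)\ge\prod_{n\ge0}\Big(1-\frac{p_n}2\Big)\ge1-\frac12\sum_{n\ge0}p_n=\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:planar}]
Take $R=\sqrt m$ and $k=m$. Then $x=r/\sqrt m$, $q\le2x$, and $p_n=e^{-m}m^n/n!\ge e^{-m}$ for $n<m$. Therefore
\[
\P[n(r)\ge m]\le2\prod_{n=0}^{m-1}2(4e)^mx^{2(m-n)}=2^{m+1}(4e)^{m^2}x^{m(m+1)}\le e^{4m^2}x^{m(m+1)}.
\]
This completes the proof of \eqref{eq:main}. For fixed $r$, the last assertion of the theorem follows on taking logarithms. The finitely many $m<4r^2$ only affect the constant, since $\P[n(r)\ge m]$ is nonincreasing in $m$ and hence positive.
\end{proof}

\section{Overcrowding -- the hyperbolic GAFs}\label{sec:hyp}
In this section $C$ denotes constants that depend only on $\rho$ and $r$. It is enough to treat large $m$. Recall that $\sum c_n^2R^{2n}=(1-R^2)^{-\rho}$ and that, by Stirling's formula,
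\begin{equation}\label{eq:cn}
C^{-1}(n+1)^{\rho-1}\le c_n^2\le C(n+1)^{\rho-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hyperbolic}(i)}
{\bf Lower bound.} Apply Lemma~\ref{lem:lower} with $I=\{0,\ldots,m-1\}$. By \eqref{eq:cn}, $S\le C\sum_{j\ge0}(j+1)^{\rho/2}r^j$, which does not depend on $m$. Also $\sigma_m^2/\sigma_n^2\ge r^{2(m-n)}/(Cm)$ for $n<m$. The lemma gives $\P[n(r)\ge m]\ge C^{-1}(Cm^3)^{-m}r^{m(m+1)}$, as required.

\medskip\noindent
{\bf Upper bound.} Apply Lemma~\ref{lem:upper} with $R=\sqrt r$, so that $q<1$ and $p_0$ are constants. Since $c_{n+1}^2/c_n^2=(\rho+n)/(n+1)\ge\min(1,\rho)$, we have $p_nx^{2n}\ge p_0\theta^n$ with $\theta=r^2\min(1,\rho)<1$. Define $\delta>0$ by $\theta^\delta=q$ and take $k=\lceil\delta m\rceil$. For large $m$, each of the $k$ factors is at most $2q^m/p_0\le q^{m/2}$. Hence $\P[n(r)\ge m]\le2q^{\delta m^2/2}$. \qed

\begin{remark}
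The lower bound in the arXiv version of \cite{K} is printed as $C_1e^{-m^2/|\log r|}$, whereas the proof there gives the bound in (i). For $r>1/e$ the printed bound follows from (i). For $r\le1/e$ it is false already when $\rho=1$. Indeed, in that case Peres and Vir\'ag~\cite[Corollary 3]{PV} showed that $\E\binom{n(r)}m=r^{m(m+1)}/\prod_{j=1}^m(1-r^{2j})$, and this quantity bounds $\P[n(r)\ge m]$ from above.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:hyperbolic}(ii)}
This refinement is not used elsewhere. Lemma~\ref{lem:upper} loses something by replacing $|B|$ with its maximum on the inner circle. To avoid the loss we locate the zeroes approximately and then cancel the variation of $|B|$.

Keep the notation of that lemma and its proof, with $R=m/(m+1)$. Put $s=(1+\frac1m)x=(1+\frac1m)^2r$, which is less than $1$ for large $m$. Let $W$ be a maximal $x/m^2$-separated subset of $D(0,x)$. Comparing areas gives $|W|\le9m^4$. For $w\in W^m$ define
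\[
B_w(z)=\prod_{j=1}^m\frac{z-w_j}{1-\bar w_jz},\qquad H_w(z)=\prod_{j=1}^m\frac{1-\bar w_jz}{1-\bar w_jz/s^2}.
\]
The function $H_w$ is analytic on $|z|\le s$, with $H_w(0)=1$, and $|H_wB_w|=s^m$ on $|z|=s$.

Suppose that $n(r)\ge m$ and $\|F\|_1\le m^2$. Choose $w\in W^m$ with $|w_j-z_j|\le x/m^2$ for all $j$. On $|z|=s$ both $|z-w_j|$ and $|1-\bar z_jz|$ are at least $s-x=x/m$, so
\[
|z-z_j|\le(1+\tfrac1m)|z-w_j|,\qquad|1-\bar w_jz|\le(1+\tfrac1m)|1-\bar z_jz|.
\]
Thus $|B|\le e^2|B_w|$ on this circle, and
\[
\|H_wF\|_s\le e^2s^m\|F/B\|_s\le e^2s^m\|F\|_1\le e^2m^2s^m .
\]
In particular the Taylor coefficients $b_n(w)$ of $H_wF$ satisfy
\begin{equation}\label{eq:bn}
|b_n(w)|\le e^2m^2s^{m-n}\qquad(0\le n<m).
\end{equation}

Now fix $w$. Since $H_w(0)=1$, the coefficient $b_n(w)$ equals $\sqrt{p_n}\,a_n$ plus a linear combination of $a_0,\ldots,a_{n-1}$. The density of $a_n$ is at most $1/\pi$. So, given $a_0,\ldots,a_{n-1}$, the $n$th inequality in \eqref{eq:bn} has probability at most $e^4m^4s^{2(m-n)}/p_n$. Moreover $\E e^{\|F\|_1^2/2}=\prod(1-p_n/2)^{-1}\le2$, so $\P[\|F\|_1>m^2]\le2e^{-m^4/2}$. A union bound over $w$ yields
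\[
\P[n(r)\ge m]\le2e^{-m^4/2}+(9e^4m^8)^m\,s^{m(m+1)}\prod_{n<m}p_n^{-1}.
\]
Finally, $s^{m(m+1)}\le e^{2(m+1)}r^{m(m+1)}$. For $n<m$ we have $R^{2n}\ge e^{-2}$ and $1-R^2\ge1/(m+1)$, so \eqref{eq:cn} gives $p_n^{-1}\le Cm^{\rho+1}$. This proves (ii). \qed

\section{Very large and moderate deviations}\label{sec:dev}
We return to $\g$ and set $m=\lceil r^2+\gamma r^\alpha\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:verylarge}]
For large $r$ we have $m\ge4r^2$. Substitute $m(m+1)=\gamma^2r^{2\alpha}+O(r^{\alpha+2})$ and $\log(m/r^2)=(\alpha-2)\log r+O(1)$ in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moderate}]
Let $d=m-r^2\sim\gamma r^\alpha$ and $\Delta=d^2/r^2\sim\gamma^2r^{2\alpha-2}$. For an index $n=r^2+u$ with $|u|\le3d$, Stirling's formula gives
\[
\log\sigma_n^2=n-n\log\frac n{r^2}+O(\log r)=r^2-\frac{u^2}{2r^2}+O\Big(\frac{d^3}{r^4}+\log r\Big).
\]
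Since $1<\alpha<2$, it follows that, uniformly in this range,
\begin{equation}\label{eq:ratio}
\log\frac{\sigma_m^2}{\sigma_n^2}=\frac{u^2-d^2}{2r^2}+o(\Delta).
\end{equation}

Apply Lemma~\ref{lem:lower} with $I=\{n\ne m:|n-r^2|\le2d\}$, and let $r$ be large. By \eqref{eq:ratio}, the first index beyond each end of $I$ has $\sigma_n\le e^{-\Delta/2}\sigma_m$. Each further step outwards multiplies $\sigma_n$ by at most $(1+2d/r^2)^{-1/2}\le1-1/r$. Hence $S\le1+2re^{-\Delta/2}\le2$. Also $N=O(d)$, so $N\log(2N^2)=o(d\Delta)$. The lemma and \eqref{eq:ratio} now give
\[
\log\P[n(r)\ge m]\ge-\int_{-d}^d\frac{d^2-u^2}{2r^2}\,{\rm d}u-o(d\Delta)=-\Big(\frac23+o(1)\Big)\frac{d^3}{r^2},
\]
and $d^3/r^2\sim\gamma^3r^{3\alpha-2}$.
\end{proof}

\end{document}
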